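\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}

\begin{document}
\title{Generalized Serre duality via cones of traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chen's theorem on a Hom-finite Krull-Schmidt
triangulated category: the generalized Serre functor is a triangle
equivalence between two thick subcategories, whose indecomposable
objects are the end terms of Auslander-Reiten triangles. One lemma,
on extending a linear form to a pair of cones, shows both that the
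subcategories are triangulated and that the functor is exact. No
theory of coherent functors is needed.
\end{abstract}

\maketitle

\section{Introduction}

We fix a commutative artinian ring $R$ with minimal injective
cogenerator $E$, and put $D={\rm Hom}_R(-,E)$. Let $\T$ be an
$R$-linear triangulated category with translation functor $[1]$. We
abbreviate ${\rm Hom}_\T(X,Y)$ to $(X,Y)$. We assume that $\T$ is
\emph{Hom-finite}, so that the $R$-modules $(X,Y)$ are finitely
generated, and \emph{Krull-Schmidt}, so that all objects decompose
into finitely many summands with local endomorphism rings.

Following Happel (\cite{H}), a distinguished triangle
$N\xrightarrow{u}Y\xrightarrow{v}X\to N[1]$ with $N$ and $X$
indecomposable is an \emph{Auslander-Reiten triangle} if $u$ is left
almost-split and $v$ is right almost-split. This means that the
morphisms from $N$ which factor through $u$ are exactly the
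non-sections, and the morphisms to $X$ which factor through $v$ are
exactly the non-retractions. By a theorem of Reiten and Van den Bergh
(\cite[Theorem I.2.4]{RV}), such triangles start and end at every
indecomposable object precisely when $\T$ has a Serre functor in the
sense of Bondal and Kapranov (\cite{BK}).

Chen (\cite{C}) described what remains when there is no Serre functor.
Let $\T_r$ be the full subcategory of objects $X$ for which $D(X,-)$
is representable, and $\T_l$ that of objects $A$ for which $D(-,A)$ is
representable. The \emph{generalized Serre functor}
$S\colon\T_r\to\T_l$ is determined, up to isomorphism, by $R$-linear
isomorphisms
\begin{equation}\label{eq:phi}
\phi_{X,M}\colon D(X,M)\simeq (M,S(X))
\end{equation}
natural in $X\in\T_r$ and $M\in\T$; see the appendix. A subcategory is
called \emph{thick} if it contains the direct summands of its objects.
Our aim is to reprove the main theorem of \cite{C}.

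\begin{mainthm}[Chen]
The subcategories $\T_r$ and $\T_l$ of $\T$ are triangulated and
thick, and the following statements hold.
\begin{enumerate}
\item There are isomorphisms $\eta_X\colon S(X[1])\to S(X)[1]$, natural
in $X\in\T_r$, which make $(S,\eta)\colon\T_r\to\T_l$ a triangle
equivalence.
\item An indecomposable object lies in $\T_r$ exactly when it is the
third term of an Auslander-Reiten triangle, and in $\T_l$ exactly when
it is the first term of one.
\end{enumerate}
\end{mainthm}

The proof in \cite{C} has two separate stages before it reaches (2).
Closure under cones is deduced from the Freyd-Verdier theorem on the
abelian category of coherent functors (\cite[2.1--2.5]{C}). Then $S$ is
shown to be exact by an argument of Van den Bergh
(\cite[Theorem A.4.4]{Bo}) and Huybrechts
(\cite[Proposition 1.46]{Huy}); for Serre functors, exactness goes back
to \cite[Proposition 3.3]{BK}. Oppermann, Psaroudakis and Stai
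(\cite[Theorem 3.3]{OPS}) proved closure under cones and exactness
without finiteness hypotheses, and their Appendix B also passes through
finitely presented functors. Van den Bergh's argument is adapted to
other settings in \cite{Z} and \cite{HP}.

We show that the first stage can be omitted altogether. Given a
distinguished triangle $X\xrightarrow{u}Y\to Z\to X[1]$ and a cone $C$
of $S(u)$, the usual argument constructs a morphism $C\to S(Z)$, and so
needs to know that $S(Z)$ exists. We construct only a linear form on
$(Z,C)$, which makes sense for any $Z$. Five Lemma then shows that $C$
represents $D(Z,-)$. This proves that $Z\in\T_r$ and identifies the
image of the triangle at the same time. The construction of $\eta$ and
all the commutativity checks reduce to one uniqueness statement, Lemma
\ref{lem:unique}.

Several ingredients are borrowed. Traces come from \cite[I.1]{RV}. The
sign in \eqref{eq:shift} and the use of (TR3) in Lemma \ref{lem:cone}
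are those of Van den Bergh and Huybrechts, as presented in
\cite[Proposition 2.7]{C}; our observation is that this calculation
needs no duality hypothesis. The appeal to Five Lemma imitates the
standard proof that adjoints of triangle functors are exact. The proof
of (2) is a shortened form of that of \cite[Proposition I.2.3]{RV} and
\cite[Proposition 2.8]{C}; compare the notion of non-degenerate
composition in \cite{OPS}.

Section 2 contains the proof, the three assertions of the theorem being
Propositions \ref{prop:thick}, \ref{prop:exact} and \ref{prop:AR}. The
appendix checks that $S$ is an equivalence of linear categories. Apart
from the first properties of triangulated categories and triangle
functors (\cite{H,Ke}), we use two standard facts: $D$ is exact and
preserves the length of finitely generated modules
(\cite[Chapter II.3]{ARS}), and idempotents split in a Krull-Schmidt
category (\cite[Corollary 4.4]{Kr}).

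\section{Proof of Main Theorem}

We begin with two lemmas on traces. A \emph{trace} on $(X,A)$ is an
$R$-linear map $t\colon(X,A)\to E$. By Yoneda Lemma, traces correspond
bijectively to natural transformations
\[
t^\sharp\colon(-,A)\longrightarrow D(X,-),\qquad t^\sharp(g)(f)=t(gf).
\]
We call $t$ \emph{perfect} if $t^\sharp$ is an isomorphism. Since $E$
is a cogenerator and $D$ preserves length, this holds if and only if
all the pairings
\begin{equation}\label{eq:pairing}
(X,M)\times(M,A)\longrightarrow E,\qquad (f,g)\longmapsto t(gf),
\end{equation}
are non-degenerate on both sides, and also if and only if they induce
an isomorphism $(X,-)\simeq D(-,A)$. Thus $\T_r$ consists of the
objects $X$, and $\T_l$ of the objects $A$, which occur in a perfect
trace on some $(X,A)$.

Let $t$ and $t'$ be traces on $(X,A)$ and $(X',A')$. A \emph{morphism}
$\langle f,g\rangle\colon t\to t'$ consists of $f\colon X\to X'$ and
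$g\colon A\to A'$ such that
\begin{equation}\label{eq:mor}
t(hf)=t'(gh)\quad\mbox{for all } h\colon X'\to A.
\end{equation}
Equivalently,
\begin{equation}\label{eq:square}
D(f,-)\circ t^\sharp=t'^{\,\sharp}\circ(-,g).
\end{equation}
Morphisms are added and composed componentwise.

\begin{lem}\label{lem:unique}
Let $t$ and $t'$ be perfect. Then each $f\colon X\to X'$ is the first
component of a unique morphism $t\to t'$, and each $g\colon A\to A'$ is
the second component of a unique morphism $t\to t'$.
\end{lem}

\begin{proof}
The two sides of \eqref{eq:mor}, as functions of $h$, are the images of
$f$ and $g$ under the bijections $(X,X')\to D(X',A)\leftarrow(A,A')$
induced by $t$ and $t'$.
\end{proof}

In particular, a perfect trace on $(X,A)$ yields a ring isomorphism
$\End(X)\simeq\End(A)$. Also, perfect traces $t$ on $(X,A)$ and $t'$ on
$(X,A')$ are related by a unique morphism
$\langle\Id_X,g\rangle\colon t\to t'$, which we call their
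\emph{comparison}. It is invertible, with the opposite comparison as
inverse.

In these terms, the functor $S$ is given as follows. Each $X\in\T_r$
comes with a perfect trace $\Tr_X$ on $(X,S(X))$, and for
$f\colon X\to Y$ in $\T_r$ the pair $\langle f,S(f)\rangle$ is a
morphism $\Tr_X\to\Tr_Y$; see Proposition \ref{prop:A}.

For a trace $t$ on $(X,A)$, define a trace $t[1]$ on $(X[1],A[1])$ by
\begin{equation}\label{eq:shift}
t[1](h[1])=-t(h).
\end{equation}
As $[1]$ is an autoequivalence, $t[1]$ is perfect if and only if $t$
is, and a morphism $\langle f,g\rangle\colon t\to t'$ gives a morphism
$\langle f[1],g[1]\rangle\colon t[1]\to t'[1]$.

The following lemma is the main step.

\begin{lem}\label{lem:cone}
Consider distinguished triangles
\[
X\xrightarrow{u}Y\xrightarrow{v}Z\xrightarrow{w}X[1]
\quad\mbox{and}\quad
A\xrightarrow{a}B\xrightarrow{b}C\xrightarrow{c}A[1],
\]
and traces $r$ on $(X,A)$ and $s$ on $(Y,B)$ such that
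$\langle u,a\rangle\colon r\to s$ is a morphism. Then there is a trace
$t$ on $(Z,C)$ such that $\langle v,b\rangle\colon s\to t$ and
$\langle w,c\rangle\colon t\to r[1]$ are morphisms. If $r$ and $s$ are
perfect, so is $t$.
\end{lem}

\begin{proof}
We need
\[
t(bx)=s(xv)\ \mbox{ for } x\colon Z\to B,\qquad
t(yw)=r[1](cy)\ \mbox{ for } y\colon X[1]\to C.
\]
Suppose that $bx=yw$. By rotation and (TR3), there is
$h\colon Y\to A$ making the diagram
\[
\xymatrix@C=3em{
Y\ar[r]^-{v}\ar@{-->}[d]^{h} & Z\ar[r]^-{w}\ar[d]^{x} &
X[1]\ar[r]^-{-u[1]}\ar[d]^{y} & Y[1]\ar@{-->}[d]^{h[1]}\\
A\ar[r]^-{a} & B\ar[r]^-{b} & C\ar[r]^-{c} & A[1]}
\]
commute. Then
\[
s(xv)=s(ah)=r(hu)=r[1](cy).
\]
Hence $bx+yw\mapsto s(xv)+r[1](cy)$ is a well-defined linear map on the
submodule $b\circ(Z,B)+(X[1],C)\circ w$ of $(Z,C)$. Since $E$ is
injective, it extends to the required trace $t$.

By \eqref{eq:square}, we now have a commutative diagram with exact rows
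\[
\xymatrix@C=1.2em{
(-,A)\ar[r]\ar[d]^{r^\sharp} & (-,B)\ar[r]\ar[d]^{s^\sharp} &
(-,C)\ar[r]\ar[d]^{t^\sharp} & (-,A[1])\ar[r]\ar[d]^{r[1]^\sharp} &
(-,B[1])\ar[d]^{s[1]^\sharp}\\
D(X,-)\ar[r] & D(Y,-)\ar[r] & D(Z,-)\ar[r] & D(X[1],-)\ar[r] &
D(Y[1],-).}
\]
The last assertion follows from Five Lemma.
\end{proof}

\begin{prop}\label{prop:thick}
Both $\T_r$ and $\T_l$ are triangulated and thick in $\T$.
\end{prop}

\begin{proof}
They contain $0$ and are closed under isomorphisms, and under $[\pm1]$
by \eqref{eq:shift}. Let $u\colon X\to Y$ be in $\T_r$, or let
$a\colon A\to B$ be in $\T_l$. By Lemma \ref{lem:unique}, the given
arrow is a component of a morphism $\langle u,a\rangle$ between perfect
traces. Complete $u$ and $a$ to distinguished triangles, with third
terms $Z$ and $C$. Lemma \ref{lem:cone} gives a perfect trace on
$(Z,C)$, so $Z\in\T_r$ and $C\in\T_l$.

Finally, a direct summand of a representable functor is representable,
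because idempotents split in $\T$. Hence both subcategories are thick.
\end{proof}

The same trace on $(Z,C)$ shows that $S$ is exact.

\begin{prop}\label{prop:exact}
For $X\in\T_r$, let
$\langle\Id_{X[1]},\eta_X\rangle\colon\Tr_{X[1]}\to\Tr_X[1]$ be the
comparison. Then $\eta_X\colon S(X[1])\to S(X)[1]$ is a natural
isomorphism, and $(S,\eta)\colon\T_r\to\T_l$ is a triangle equivalence.
\end{prop}

\begin{proof}
Let $f\colon X\to Y$ be in $\T_r$. Both
$\langle f[1],S(f)[1]\circ\eta_X\rangle$ and
$\langle f[1],\eta_Y\circ S(f[1])\rangle$ are morphisms
$\Tr_{X[1]}\to\Tr_Y[1]$. They are equal by Lemma \ref{lem:unique}, so
$\eta$ is natural.

Let $X\xrightarrow{u}Y\xrightarrow{v}Z\xrightarrow{w}X[1]$ be a
distinguished triangle in $\T_r$, and choose a distinguished triangle
\begin{equation}\label{eq:triangle}
S(X)\xrightarrow{S(u)}S(Y)\xrightarrow{\ b\ }C\xrightarrow{\ c\ }S(X)[1].
\end{equation}
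Lemma \ref{lem:cone}, applied to $\Tr_X$ and $\Tr_Y$, gives a perfect
trace $t$ on $(Z,C)$. Let $\langle\Id_Z,\delta\rangle\colon\Tr_Z\to t$
be the comparison. We have morphisms
\[
\langle v,\delta S(v)\rangle,\ \langle v,b\rangle\colon\Tr_Y\to t
\qquad\mbox{and}\qquad
\langle w,c\delta\rangle,\ \langle w,\eta_XS(w)\rangle\colon
\Tr_Z\to\Tr_X[1].
\]
By Lemma \ref{lem:unique}, $\delta S(v)=b$ and $c\delta=\eta_XS(w)$.
So $(\Id,\Id,\delta)$ is an isomorphism from
\[
S(X)\xrightarrow{S(u)}S(Y)\xrightarrow{S(v)}S(Z)
\xrightarrow{\eta_XS(w)}S(X)[1]
\]
to \eqref{eq:triangle}. Thus $(S,\eta)$ is a triangle functor, and it
is an equivalence by Proposition \ref{prop:A}.
\end{proof}

It remains to compare perfect traces with Auslander-Reiten triangles.

\begin{prop}\label{prop:AR}
Let $X$ and $A$ be indecomposable. Then $(X,A)$ carries a perfect trace
if and only if there is an Auslander-Reiten triangle
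$A[-1]\to Y\to X\to A$. Consequently, statement (2) of Main Theorem
holds.
\end{prop}

\begin{proof}
Let $A[-1]\xrightarrow{u}Y\xrightarrow{v}X\xrightarrow{w}A$ be a
distinguished triangle. By the long exact Hom sequences, $v$ is right
almost-split if and only if (a) below holds, and $u$ is left
almost-split if and only if (b) holds:
\begin{enumerate}
\item[(a)] $w\neq0$, and $wp=0$ for every non-retraction $p$ to $X$;
\item[(b)] $w\neq0$, and $qw=0$ for every non-section $q$ from $A$.
\end{enumerate}
Condition (a) implies that $w$ factors through every nonzero
$f\colon X\to M$. Indeed, in a distinguished triangle
$M'\xrightarrow{p}X\xrightarrow{f}M\to M'[1]$ the morphism $p$ is not a
retraction, so $wp=0$. Dually, (b) implies that $w$ factors through
every nonzero $g\colon M\to A$.

Moreover, (a) implies (b). For if $qw\neq0$, then $w=kqw$ for some $k$,
by what we have just seen. So $\Id_A-kq$ is not invertible. As
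$\End(A)$ is local, $kq$ is invertible, and $q$ is a section. We have
recovered Happel's description of Auslander-Reiten triangles by (a)
alone.

Now assume that the triangle is an Auslander-Reiten triangle, and
choose a trace $t$ with $t(w)\neq0$. The two factorization properties
show that the pairings \eqref{eq:pairing} are non-degenerate on both
sides. Hence $t$ is perfect.

Conversely, let $t$ be a perfect trace on $(X,A)$. Then
$(X,A)\simeq D(X,X)$ is nonzero. The radical $J$ of the local artinian
ring $\End(X)$ is nilpotent, so there is a nonzero $w\colon X\to A$
with $wJ=0$. Let $p\colon M\to X$ be a non-retraction. For every
$f\colon X\to M$ we have $pf\in J$, and hence $t(wpf)=0$. Therefore
$wp=0$. So $w$ satisfies (a), and completing it gives an
Auslander-Reiten triangle.

For the last assertion, recall that a perfect trace on any $(X,A)$
gives $\End(X)\simeq\End(A)$, so that $X$ is indecomposable if and only
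if $A$ is. Hence the third terms of Auslander-Reiten triangles are the
indecomposable objects of $\T_r$, and the first terms are the
indecomposable objects of $\T_l[-1]=\T_l$.
\end{proof}

We close with a remark on the hypotheses.

\begin{rem}
Let $R$ be any commutative ring, $E$ an injective cogenerator, and $\T$
any $R$-linear triangulated category. Call $t$ perfect if $t^\sharp$ is
invertible. The first half of Lemma \ref{lem:unique} and all of Lemma
\ref{lem:cone} hold with the same proofs. They are all that we used to
show that $\T_r$ is triangulated and that $(S,\eta)\colon\T_r\to\T$ is
a triangle functor. So the argument also proves
\cite[Theorem 3.3]{OPS}. The octahedral axiom is used nowhere.
\end{rem}

\appendix

\section{The generalized Serre functor in terms of traces}

For completeness we prove the following formal statement, which
corresponds to \cite[Proposition A.1]{C}; compare \cite[I.1]{RV}. It
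uses only Lemma \ref{lem:unique}, and does not involve the
triangulation.

\begin{prop}\label{prop:A}
For each $X\in\T_r$ choose an object $S(X)$ and a perfect trace $\Tr_X$
on $(X,S(X))$. For $f\colon X\to Y$ in $\T_r$, let
$\langle f,S(f)\rangle$ be the morphism $\Tr_X\to\Tr_Y$ with first
component $f$. Then $S\colon\T_r\to\T_l$ is an $R$-linear equivalence
admitting natural isomorphisms \eqref{eq:phi}. Every functor admitting
such isomorphisms arises in this way, and any two are isomorphic.
\end{prop}

\begin{proof}
By Lemma \ref{lem:unique}, $S$ is an $R$-linear functor and is
bijective on Hom modules. If $A\in\T_l$, there is a perfect trace on
some $(X,A)$. Then $X\in\T_r$, and the comparison gives $A\simeq S(X)$.
So $S$ is an equivalence. The isomorphisms
$\phi_{X,-}=(\Tr_X^\sharp)^{-1}$ are natural in $X$ by
\eqref{eq:square}.

Conversely, given $S$ and $\phi$, Yoneda Lemma provides perfect traces
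$\Tr_X$ with $\Tr_X^\sharp=\phi_{X,-}^{-1}$. By \eqref{eq:square},
naturality in $X$ says that each $\langle f,S(f)\rangle$ is a morphism.
Finally, the comparisons between two choices of traces are natural in
$X$, by the uniqueness in Lemma \ref{lem:unique}.
\end{proof}

\end{document}
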